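\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[noend,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Rep}{Rep}
\DontPrintSemicolon
\SetArgSty{}
\SetKwProg{Function}{function}{}{}

\title{Dynamic Streaming Union Volume Estimation\\in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of $(1\pm\eps)$-approximating the volume of a union of objects in $\R^d$ over a stream of $n$ insertions and deletions. Without deletions, space and update time polynomial in $d$ and $\log n$ suffice [Meel, Vinodchandran, and Chakraborty, PODS'21]. With deletions, the known algorithms either store all objects or take time exponential in $d$, even for balls and axis-aligned boxes. Bhore, Bringmann, Chan, and Wang [2026] achieved polylogarithmic bounds for convex bodies of constant dimension, and asked whether such bounds hold for all objects given by oracles.

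We show that the exponential dependence on $d$ can be avoided for the standard high-dimensional objects, but not for all convex bodies. We prove the following results:
\begin{enumerate}
\item a linear sketch for unions of sets that are dense in product distributions, such as Hamming balls, combinatorial rectangles and knapsack sets, with space and update time $2^{\widetilde O(\log^{2/3}n)}$ when the other parameters are polylogarithmic;
\item an algorithm with $n^{o(1)}$ space and update time for arbitrary Euclidean balls in any polylogarithmic dimension, and for arbitrary axis-aligned boxes (Klee's measure problem) in dimension up to $\log^{2-\Omega(1)}n$;
\item a lower bound of $2^{\Omega(d)}=n^{\Omega(1)}$ on the product of space and update time for convex bodies given by oracles in dimension $d=\Theta(\log n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\emph{Union volume estimation} is the task of computing a $(1\pm\eps)$-approximation to $\vol(X_1\cup\dots\cup X_n)$ for objects $X_i\subset\R^d$. Its special cases include DNF counting and, for axis-aligned boxes, Klee's measure problem. Karp, Luby, and Madras~\cite{KLM} solved it with $O(n/\eps^2)$ queries in the \emph{oracle model}, where one may ask an object for its volume, for a uniformly random point, or whether it contains a given point. Meel, Vinodchandran, and Chakraborty~\cite{MVC} showed that a stream of insertions can be processed with $\poly(\log n,1/\eps)$ queries per object and as many stored points. Both algorithms depend only polynomially on the dimension.

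Bhore, Bringmann, Chan, and Wang~\cite{BBCW} recently studied deletions. They obtained polylogarithmic update time in the oracle model by storing all objects, and asked whether polylogarithmic space is possible as well (their Question Q2). They proved that it is for convex bodies of \emph{constant} dimension. Their algorithm encloses each body in a box of $d^{O(d)}$ times its volume, and lists the hashed grid points of that box by integer programming.

The exponential dependence on $d$ is present even for axis-aligned boxes. The sketch of Tirthapura and Woodruff~\cite{TW} is sometimes quoted with update time polynomial in $d$. According to~\cite{MVC}, that claim was retracted, and the method takes time polynomial in $(\log\Delta)^d$ on the grid $[\Delta]^d$. The hashing algorithm of Pavan et al.~\cite{PVBM} for boxes is exponential in $d$ too. So for $d\ge\log n$, where the oracle model is most useful, these algorithms need time $n^{\Omega(1)}$ per update. This raises two questions.

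\begin{quote}\centering
\emph{A: For natural high-dimensional objects, such as balls and boxes, can insertions and deletions be supported in $n^{o(1)}$ space and update time?}
\end{quote}
\begin{quote}\centering
\emph{B: For convex bodies in the oracle model, can insertions and deletions be supported in $\poly(d,\log n,1/\eps)$ space and update time?}
\end{quote}

\section{Our Contributions}

The answer to Question A is yes, and the answer to Question B is no.

\subsection{Streaming algorithm for product-dense sets}

\begin{definition}
A nonempty set $X\subseteq[\Delta]^d$ is \emph{$B$-dense} if there is a product distribution $p=p_1\times\dots\times p_d$ on $[\Delta]^d$ with $p(x)\ge 1/(B|X|)$ for all $x\in X$. Such a set is presented by the tables $p_i$ and a membership oracle.
\end{definition}

A set that fills a $1/B$ fraction of a combinatorial rectangle is $B$-dense. Every \emph{separable} set $\{x:\sum_i g_i(x_i)\le\theta\}$ is $O(d^2\Delta)$-dense, and $p$ is easily computed from the $g_i$ (Lemma~\ref{lem:separable}). Separable sets include Hamming balls, knapsack sets, and discretized balls and axis-aligned ellipsoids. Our main result is the following.

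\begin{theorem}[Section~\ref{sec:sketch}]\label{thm:main}
Let $\Gamma:=d\Delta B/\eps$. There is an algorithm that processes $n$ insertions and deletions of $B$-dense subsets of $[\Delta]^d$ and, upon query, outputs a $(1\pm\eps)$-approximation to the size of their union with high probability. Its space and its worst-case update and query times are
\[
\exp\Big(O\big(\log^{2/3}(n\Gamma)\cdot\log^{1/3}\Gamma\cdot\log^2(d/\eps)\big)\Big).
\]
\end{theorem}

For every constant $c>0$, this is at most $n^c$ times a quasi-polynomial in $\Gamma$. For $\Gamma\le\polylog n$ it is $2^{\widetilde O(\log^{2/3}n)}$. The state of the algorithm is a sum of contributions of single objects, so sketches of different streams can be merged.

\subsection{Streaming algorithms for balls and boxes}

\begin{theorem}[Section~\ref{sec:geometry}]\label{thm:geometry}
Suppose that all objects are given explicitly, lie in $[0,R]^d$, and contain a ball of radius $r$, where $d$, $1/\eps$ and $\log(R/r)$ are at most $\polylog n$. Let $c>0$ be a constant. In each of the following cases, union volume estimation under $n$ insertions and deletions can be solved with high probability in space, update time and query time $2^{\log^{1-\Omega(1)}n}=n^{o(1)}$:
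\begin{enumerate}[(a)]
\item the objects are $\ell_s$-balls of arbitrary centers and radii, for some $s\in[1,\infty]$;
\item the objects are axis-aligned boxes, and $d\le\log^{2-c}n$;
\item the objects are axis-aligned boxes or axis-aligned ellipsoids, and $\log(R/r)\le\log^{1-c}n$.
\end{enumerate}
\end{theorem}

We know of no earlier subpolynomial bound for any of these classes when $d\ge\log n$. We do not obtain polylogarithmic bounds, and boxes of arbitrary aspect ratio in dimension $\log^2n$ and above remain open.

\subsection{Lower bound for convex bodies}

For the lower bound, the oracle of an object is available while the object is being inserted or deleted, and at no other time. The streaming algorithms of~\cite{MVC,BBCW} work in this model.

\begin{theorem}[Section~\ref{sec:lower}]\label{thm:lower}
There are constants $\eps_0,c>0$ such that the following holds for all large $d$. Consider streams of at most $n=2^{d+1}$ insertions and deletions of convex polytopes in $[-1,1]^d$, each containing a ball of radius $1/32$. Suppose that an algorithm keeps $S\ge1$ bits between updates, makes at most $T\ge 1$ oracle queries in expectation in each update, and finally outputs a $(1\pm\eps_0)$-approximation to the union volume with probability $2/3$. Then $ST\ge2^{cd}=n^{\Omega(1)}$.
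\end{theorem}

Computation and randomness are free in this bound. So in this model Question Q2 of~\cite{BBCW} has a negative answer already for convex bodies with $R/r=O(1)$, and their algorithm for convex bodies must depend exponentially on $d$.

\section{Technical Overview}

\subsection{Streaming algorithm for product-dense sets}

As in~\cite{BBCW}, each object adds its elements of a shared random sample to a sparse recovery structure. The difficulty is to list these elements quickly. We build the sample along a binary tree on the coordinates, in the manner of Wagner's algorithm~\cite{Wagner} and of recursive tensor sketches~\cite{Ahle}. Each node forms all pairs from the lists of its children and keeps a hashed fraction of them. (The sketches of~\cite{Ahle} preserve $\ell_2$ norms. Fast sampling sketches were known for tensors with two or three modes~\cite{SW}.)

To keep the lists short and nonempty, the sampling rate at a node must depend on the object. But objects that use different rates do not recognize their common points. Rounding the rates does not help, as there are too many nodes at which the rounding can differ. We instead attach the rates to the sampled point as a label, and let each object use a smooth distribution of labels. The disagreement between two objects then depends on an $\ell_2$ distance and not on an $\ell_1$ distance. This effect of smoothing is known from~\cite{Raz,KORW}, and our calculation is modeled on the composition of Laplace noise in differential privacy~\cite{DRV}.

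Two problems remain, and both are solved by placing the coordinates in the tree at random. First, a point may lie in up to $n$ objects, and some of them will have very different rates. The point must still be counted once. Using Talagrand's inequality, we show that in any fixed order of these objects, every object but the first is likely to be close to an earlier one. Second, the union may be dominated by parts that are exponentially small within each object, so the variance cannot be bounded object by object. Using Finner's inequality, we show that random projections of the union are nearly as spread out as those of the product distributions.

\subsection{Lower bound for convex bodies}

Our bodies consist of a common core and one petal, hidden in one of the $2^d$ orthants. (Sunflowers of convex bodies were used in~\cite{Banerjee} against algorithms with approximate samplers.) Deletions finally leave the petals in a random subcube $Q$ of orthants.

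Convexity prevents us from hiding the petals completely. By making the same query to every body, an algorithm detects a consistent and exponentially large set of petals, some of them in $Q$. However, unless the query is correlated with $Q$, the detected set contains exponentially less than its proportional share of $Q$. We therefore also leave a random background set of the same size as $Q$. The algorithm's memory is spread over the background, and it knows almost nothing about the orthants of $Q$ that it detects.

\section{Preliminaries}

\subsection{Technical setup}

The stream is fixed in advance, only present objects are deleted, and the parameters are known. We write $U$ for the union of the surviving objects. Logarithms are binary unless written $\ln$. The algorithms use unit-cost real arithmetic, including $\exp$ and $\log$, within an update, but store only bits. For $x\in[\Delta]^d$ and $S\subseteq[d]$, we write $x_S$ for the restriction of $x$ to $S$. For functions $f_1,\dots,f_d$ on $[\Delta]$ we write $f(x_S):=\prod_{i\in S}f_i(x_i)$.

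\subsection{Tools}

Besides the inequalities of Hoeffding, Azuma and Pinsker, we use the following results.

\begin{theorem}[Talagrand~\cite{Talagrand}]\label{thm:talagrand}
Let $\mathcal A,\mathcal B$ be events in a product of $d$ finite probability spaces. Suppose that for each $a\in\mathcal A$ there is $u\in\R^d$ with $\|u\|_2\le\sigma$ and $\sum_{i:a_i\ne a'_i}|u_i|\ge t$ for all $a'\in\mathcal B$. Then $\Pr(\mathcal A)\Pr(\mathcal B)\le\exp(-t^2/(4\sigma^2))$.
\end{theorem}

\begin{theorem}[Finner~\cite{Finner}]\label{thm:finner}
Let $S_1,\dots,S_k\subseteq[d]$ cover each coordinate exactly $D$ times, and let each $\mu_j:[\Delta]^{S_j}\to\R_{\ge0}$ have sum at most $1$. Then $\sum_{x\in[\Delta]^d}\prod_j\mu_j(x_{S_j})^{1/D}\le1$.
\end{theorem}

\begin{theorem}[Bellare and Rompel~\cite{BR}]\label{thm:br}
Let $t\ge4$ be even, and let $Y$ be a sum of $t$-wise independent variables in $[0,1]$. Then $\Pr(|Y-\E Y|\ge a)\le8\big((t\,\E Y+t^2)/a^2\big)^{t/2}$.
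\end{theorem}

\begin{theorem}[Sparse recovery, e.g.,~\cite{JST}]\label{thm:sparse}
An integer vector indexed by $L$-bit strings, with $L$-bit entries, has a linear sketch that recovers it with probability $0.99$ if it has at most $k$ nonzero entries. Space, update time and recovery time are $\poly(k,L)$.
\end{theorem}

\section{Streaming Algorithm for Product-Dense Sets}\label{sec:sketch}

In this section we prove Theorem~\ref{thm:main}. We assume $d,\Delta\ge2$ and $\eps\le1/8$.

\subsection{Preparations}

Let $C$ be a large integer constant. Constants hidden in the error analysis do not depend on $C$. Put
\begin{gather*}
h:=\lceil\log(d^2/\eps)\rceil+C,\qquad \delta:=2^{-h},\qquad b:=h+\log(\Delta B),\\
\lambda:=10(\log n+b),\qquad w:=C\lambda^{2/3}b^{1/3}h,\qquad W:=\lceil wh\rceil .
\end{gather*}
We aim for space and time $2^{O(W)}$. Fix an integer $0\le\ell\le\lceil d\log\Delta\rceil$. We describe a sketch that estimates $|U|$ up to $\pm\eps2^\ell$, and analyze it under the assumption $|U|\le2^\ell$.

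Given an object $X$, replace each $p_i$ by $(dp_i+1/\Delta)/(d+1)$. Now $p_i\ge1/(2d\Delta)$, and $p(x)\ge1/(3B|X|)$ on $X$. For each integer $k\in[-b,\ell]$ we form a \emph{piece}, consisting of the set $\{x\in X:\lfloor\log p(x)+\ell\rfloor=k\}$ and the functions $f_i:=2^{-k/d}p_i$. If $|X|\le2^\ell$ then the pieces partition $X$. So the surviving pieces have union $U$. The stream has $n'\le n2^{2b}$ pieces, and each satisfies
\begin{equation}\label{eq:piece}
2^{-\ell}\le f(x)<2^{1-\ell}\ \text{ on the piece},\qquad \sum_{a\in[\Delta]}f_i(a)\le2^{b/d},\qquad f_i\ge2^{-2b}.
\end{equation}
We name a piece by its function $f$, and write $f\ni x$ if $f$ survives and contains $x$. Let $m(x)$ be the number of pieces $f\ni x$, counted with multiplicity.

\subsection{The sketch}

\paragraph{The tree.} Assign each coordinate independently to a uniformly random leaf of the complete binary tree of depth $h$. We identify a node $v$ with the set of coordinates below it. If two coordinates share a leaf, which has probability at most $2^{-C}$, the sketch aborts. Otherwise we remove the empty nodes and contract the nodes with one child. This gives the \emph{reduced tree}, which has $d$ leaves and depth at most $h$.

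\paragraph{Atoms.} An \emph{atom} at a leaf $i$ of the reduced tree is a pair $(x_i,k)\in[\Delta]\times[2^{3W}]$, and its \emph{rate} is $0$. An atom at an inner node is a triple $\alpha=(\alpha',\alpha'',r)$, consisting of atoms at the two children and a rate $r=r(\alpha)\in\Z$. We also write an atom at $v$ as $(x_v,\omega)$, where the \emph{label} $\omega$ collects all the numbers $k$ and $r$ in it.

Let $\xi$ have density $e^{-|t|/w}/(2w)$, and let $\xi^\circ$ be $\xi$ conditioned on $|\xi|\le w\ln(2d)$. Put $\psi(z):=\Pr(|\xi-z|\le\frac12)$ and $\psi^\circ(z):=\Pr(|\xi^\circ-z|\le\frac12)$. Both functions sum to $1$ over every translate of $\Z$. Moreover, $\psi^\circ\le\psi/(1-\frac1{2d})$, the function $\log\psi$ is $(2/w)$-Lipschitz, and $2^{-W}\le\psi(z)\le1$ for $|z|\le W$.

A piece $f$ gives each atom a \emph{score}. At a leaf, $s_f(x_i,k):=\log f_i(x_i)-3W$. For $\alpha=(\alpha',\alpha'',r)$ we define the \emph{offset} $z$ and the score by
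\[
z:=r+s_f(\alpha')+s_f(\alpha'')+3W,\qquad s_f(\alpha):=s_f(\alpha')+s_f(\alpha'')+\log\psi(z).
\]
Thus an atom $(x_v,\omega)$ has an offset $z_u$ at each inner node $u$ of the subtree of $v$. Put
\[
\nu_f(\omega\mid x_v):=2^{-3W|v|}\prod_u\psi(z_u),\qquad \nu^\circ_f(\omega\mid x_v):=2^{-3W|v|}\prod_u\psi^\circ(z_u).
\]
These are probability distributions on labels: choose each $k$ uniformly, and then choose the rates from the bottom up. Labels of disjoint subtrees are independent. We have $\nu_f^\circ\le2\nu_f$ and
\begin{equation}\label{eq:score}
2^{s_f(x_v,\omega)}=f(x_v)\,\nu_f(\omega\mid x_v).
\end{equation}

An atom is \emph{admissible} for $f$ if all its offsets lie in $[-W,W]$. If $\nu_f^\circ>0$, then they even lie in $[-W+4w,W-4w]$. The definitions show that every admissible atom satisfies
\begin{equation}\label{eq:window}
-5W\le r(\alpha)+s_f(\alpha)\le-2W.
\end{equation}
It follows that $\kappa(\alpha):=r(\alpha)-r(\alpha')-r(\alpha'')$ lies in $[0,8W]$ at inner nodes.

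\paragraph{Hashing.} Each inner node $v$ has an independent hash function $H_v$ from atoms to $[2^{8W}]$, whose values are uniform and $2\lceil\lambda\rceil$-wise independent. Atoms at leaves are \emph{alive}. An atom $\alpha$ at an inner node $v$ is alive if $\alpha'$ and $\alpha''$ are alive and $H_v(\alpha)\le2^{8W-\kappa(\alpha)}$. This definition does not refer to any piece. An atom that is admissible for some piece has $\poly(d,W)$ bits, and it is alive with probability exactly $2^{-r(\alpha)}$.

\paragraph{The estimator.} For an atom $\alpha=(x,\omega)$ at the root, let $\Rep(\alpha)$ be the multiset of pieces $f\ni x$ for which $\alpha$ is admissible. Put $c_f(\alpha):=2^{r(\alpha)}\nu_f^\circ(\omega\mid x)$. Algorithm~\ref{alg:sketch} computes the following analogue of the coverage estimator of~\cite{KLM}:
\[
Z:=\sum_{\alpha\text{ alive},\ \Rep(\alpha)\ne\emptyset}\ \frac1{|\Rep(\alpha)|}\sum_{f\in\Rep(\alpha)}c_f(\alpha).
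\]
It stores two vectors by Theorem~\ref{thm:sparse}, with sparsity $2^{7W}$. By \eqref{eq:piece}--\eqref{eq:window} we have $c_f(\alpha)\le2^\ell$. We round these numbers to multiples of $2^{\ell-8W}$, which changes the output by at most $2^{\ell-W}$.

\begin{algorithm}[ht]
\caption{Sketch for a fixed $\ell$}\label{alg:sketch}
\Function{\textsc{update}$(X,\chi)$, with $\chi=1$ for an insertion and $\chi=-1$ for a deletion}{
 \ForEach{piece $f$ of $X$}{
  from the bottom up, list the alive admissible atoms at every node\;
  abort if a list has more than $2^{6W}$ atoms\;
  \ForEach{listed root atom $\alpha=(x,\omega)$ with $x$ in the piece}{
   add $\chi$ to $\mathrm{count}[\alpha]$, and add $\chi\, c_f(\alpha)$ to $\mathrm{weight}[\alpha]$\;
  }
 }
}
\Function{\textsc{estimate}$()$}{
 recover both vectors and \Return $\sum_{\alpha:\,\mathrm{count}[\alpha]\neq0}\mathrm{weight}[\alpha]/\mathrm{count}[\alpha]$\;
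}
\end{algorithm}

The list at a node is computed by trying all pairs from the children's lists, with at most $2W+1$ rates for each pair. So the space and the time per operation are $2^{O(W)}$.

\begin{lemma}\label{lem:lists}
With probability at least $1-\delta$, no list in the whole stream has more than $2^{6W}$ atoms.
\end{lemma}

\begin{proof}
Fix a piece $f$, and let $Y_v$ be the sum of $2^{r(\alpha)+s_f(\alpha)}$ over its list at $v$. We show that $Y_v\le2^{b|v|/d}(1+1/d)^{|v|-1}\le 2^{b+2}$ for all $v$. By \eqref{eq:window}, each list then has at most $2^{5W+b+2}$ atoms.

At a leaf the bound follows from \eqref{eq:piece}. Condition on lists that satisfy the bound at the children $v',v''$ of $v$. Since $\psi$ sums to $1$, we have $\E Y_v\le Y_{v'}Y_{v''}$. Each term of $Y_v$ is at most $2^{-2W}$. Theorem~\ref{thm:br}, applied to $2^{2W}Y_v$, gives $Y_v\le Y_{v'}Y_{v''}+1/d$ except with probability $2^{-\lambda}$. This implies the bound at $v$. A union bound over $n'$ pieces and $d$ nodes finishes the proof.
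\end{proof}

\subsection{Counting each point once}

For pieces $f,f'\ni x$ and $v\subseteq[d]$, let $A_v:=\log(f'(x_v)/f(x_v))$. Put
\[
\varphi(A):=\log\tfrac12(2^{A/2}+2^{-A/2})=\Theta(\min\{A^2,|A|\}).
\]
Consider the $h+1$ partitions of $[d]$ given by the levels of the complete tree, and the partition into singletons. A point $x\in U$ is \emph{typical} if $\sum_{v\in\mathcal P}\varphi(A_v)\le\lambda$ for each of these partitions $\mathcal P$ and all $f,f'\ni x$. Two pieces $f,f'\ni x$ are \emph{close at $x$} if $|A_v|\le3w$ for all nodes $v$.

\begin{lemma}\label{lem:typical}
For every tree, at most $\delta2^\ell/n'$ points of $U$ are not typical.
\end{lemma}

\begin{proof}
Fix $f,f',\mathcal P$. By \eqref{eq:piece}, the function $\prod_{v\in\mathcal P}\frac12(f(x_v)+f'(x_v))$ has sum at most $2^b$ over $[\Delta]^d$. It equals $\sqrt{f(x)f'(x)}\,2^{\sum_v\varphi(A_v)}$, which exceeds $2^{\lambda-\ell}$ at a violating point. So at most $(n')^2(h+2)2^{\ell+b-\lambda}$ points are not typical.
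\end{proof}

Close pieces accept each other's labels.

\begin{lemma}\label{lem:stable}
Fix a tree, a typical point $x$, and pieces $f,f'$ that are close at $x$. For $\omega\sim\nu_f(\cdot\mid x)$, the following holds with probability at least $1-2^{-\lambda}$: the offsets of $(x,\omega)$ for $f$ and $f'$ differ by at most $4w$ at every node, and $\nu_f(\omega\mid x)\le2^{2w}\nu_{f'}(\omega\mid x)$.
\end{lemma}

\begin{proof}
We work in the reduced tree. Let $z_u,z'_u$ be the offsets, and let $e_u:=\log(\psi(z'_u)/\psi(z_u))$. Let $M_v$ be the sum of $e_u$ over the inner nodes strictly below $v$. Then $z'_v-z_v=A_v+M_v$.

Reveal the rates from the bottom up. The difference $z'_u-z_u$ is known before the rate at $u$ is drawn. Conditioned on the past, we have $\E\,2^{e_u}=1$ and $|e_u|\le a:=2|A_u+M_u|/w$. So $|\E\, e_u|\le a^2$, by Jensen's inequality and Hoeffding's lemma.

Let $Q_v$ be the sum of $A_u^2$ over the subtree of $v$. Typicality and closeness give $Q_v=O(wh\lambda)$. Let $\theta:=C_1\sqrt\lambda/w$, where $C_1$ is a large constant independent of $C$; then $\theta^2h\le1$. Define $\tilde e_u:=e_u$ if $|M_u|\le\theta\sqrt{Q_u}$, and $\tilde e_u:=0$ otherwise. Then $|\tilde e_u|\le a_u:=2(|A_u|+\theta\sqrt{Q_u})/w$, and the conditional mean of $\tilde e_u$ is at most $a_u^2$ in absolute value. Summing over the inner nodes $u$ strictly below $v$,
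\[
\sum_ua_u^2\le8(Q_v+\theta^2hQ_v)/w^2\le16Q_v/w^2 .
\]
By Azuma's inequality and a union bound, with probability $1-2^{-\lambda}$ all $v$ satisfy
\[
\Big|\sum_u\tilde e_u\Big|\le16Q_v/w^2+O\big(\sqrt{\lambda Q_v}/w\big)\le\theta\sqrt{Q_v},
\]
where we used $Q_v\le\lambda w^2$. On this event, induction from the leaves gives $\tilde e_u=e_u$ for all $u$. Hence $|M_v|\le\theta\sqrt{Q_v}=O(\lambda\sqrt{h/w})\le w$ for all $v$, and $|z_v'-z_v|\le4w$. Finally, $\log(\nu_{f'}/\nu_f)=M_{\rm root}+e_{\rm root}\ge-w-8$.
\end{proof}

We cannot expect all pieces containing $x$ to be close, but a weaker statement suffices. Given an order of these pieces, call a piece \emph{lonely} if it is not the first and is not close at $x$ to any earlier piece.

\begin{lemma}\label{lem:lonely}
Fix $x\in U$ and an order of the pieces containing it. If $x$ is typical, then these pieces can be split into at most $2^w$ classes of pairwise close pieces. Moreover, over the random tree,
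\[
\E\big[\mathbf 1(x\text{ is typical})\cdot\#\{\text{lonely pieces}\}\big]\le\delta .
\]
\end{lemma}

\begin{proof}
Let the pieces be $f^1,f^2,\dots$, and put $u^j_i:=\log(f^j_i(x_i)/f^1_i(x_i))$. Let $A^j$ be the vector with entries $A^j_v=\sum_{i\in v}u^j_i$, indexed by the nodes of the complete tree. Note that $A^1=0$, and that pieces $j,j'$ are close if and only if $\|A^j-A^{j'}\|_\infty\le3w$. By \eqref{eq:piece}, $|u^j_i|\le3b$ and $|\sum_iu^j_i|\le1$. We may assume that $x$ is typical for some tree. Then the condition on singletons gives $\|u^j\|_2\le\sigma$ for all $j$, with $\sigma^2=\Theta(b\lambda)$. Put
\[
\eta:=\exp(-w^2/(8\sigma^2))=\exp\big(-\Omega(C^2h^2(\lambda/b)^{1/3})\big).
\]

If $x$ is typical, then rounding the entries of $A^j$ toward zero to multiples of $w$ gives a vector of $\ell_1$ norm $O(h\lambda)$. Let $\mathcal N$ be the set of all vectors with entries in $w\Z$ and with this norm bound. It does not depend on the tree, and
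\[
\log|\mathcal N|=O(h^2\lambda/w)=O(h(\lambda/b)^{1/3})\le w.
\]
Pieces with the same rounding are close. This proves the first claim, and shows that at most $|\mathcal N|$ pieces are lonely.

Fix $y\in\mathcal N$. We bound the probability that some lonely piece $j$ has $\|A^j-y\|_\infty\le w$. Let $F_k:=\min_{j\le k}\|A^j-y\|_\infty$. If $j$ attains this minimum, then reassigning a set $I$ of coordinates increases $F_k$ by at most $\sum_{i\in I}|u^j_i|$. So Theorem~\ref{thm:talagrand} gives
\[
\Pr(F_k\le w)\cdot\Pr(F_k>2w)\le\eta^2 .
\]
If $\Pr(F_k\le w)\le\eta$ for all $k$, our probability is at most $\eta$. Otherwise let $k$ be the least index with $\Pr(F_k\le w)>\eta$. We distinguish three ranges of $j$.
\begin{itemize}
\item Except with probability $\eta$, no $j<k$ has $\|A^j-y\|_\infty\le w$, by the choice of $k$.
\item Except with probability $\eta$, we have $F_k\le2w$. Then each $j>k$ with $\|A^j-y\|_\infty\le w$ is close to an earlier piece.
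\item Each $A^k_v$ is a sum of independent terms with $|\E A^k_v|\le1$. By Hoeffding's inequality, $\|A^k\|_\infty\le3w$ except with probability $2^{h+2}\eta$. Then piece $k$ is close to the first piece, so it is not lonely.
\end{itemize}
Taking a union bound over $y$, the expectation in the lemma is at most $|\mathcal N|^2\,2^{h+3}\eta\le\delta$.
\end{proof}

We now compare $Z$ with the estimator that knows the true multiplicities,
\[
Z_1:=\sum_{\alpha=(x,\omega)\text{ alive},\ x\in U}\ \frac1{m(x)}\sum_{f\ni x}c_f(\alpha).
\]
For every tree that does not abort, $Z_1\le Z$ and $\E[Z_1\mid\text{tree}]=|U|$. On the other trees we set all estimators to zero.

\begin{lemma}\label{lem:once}
We have $\E[Z-Z_1]\le3\delta2^\ell$. The expected number of alive root atoms with $\Rep(\alpha)\ne\emptyset$ is at most $2^{6W}$.
\end{lemma}

\begin{proof}
Fix the tree and $x\in U$, and order the pieces $f\ni x$ uniformly at random. The expected contribution of $x$ to $Z$ is
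\[
\sum_{f\ni x}\ \mathop{\E}_{\omega\sim\nu_f^\circ}\frac1{|\Rep(x,\omega)|}
=\mathop{\E}_{\rm order}\ \sum_{f\ni x}\ \mathop{\Pr}_{\omega\sim\nu_f^\circ}\big(\text{no piece before $f$ is in }\Rep(x,\omega)\big).
\]
This is at most $n'$, so the points that are not typical contribute at most $\delta2^\ell$ in total. Let $x$ be typical. The first piece contributes $1$, and each lonely piece at most $1$. Any other piece $f$ is close to an earlier piece $f'$. By Lemma~\ref{lem:stable} and $\nu_f^\circ\le2\nu_f$, the atom is admissible for $f'$ except with probability $2^{1-\lambda}\le\delta/n'$. Now average over the tree, apply Lemma~\ref{lem:lonely} to each order, and sum over $x$. This proves the first claim.

By \eqref{eq:piece}--\eqref{eq:window}, an atom with $\Rep(x,\omega)\ne\emptyset$ is alive with probability at most $2^{5W+1-\ell}\max_{f\ni x}\nu_f(\omega\mid x)$. The sum of this maximum over $\omega$ is always at most $n'$. For typical $x$, choose one piece from each class of Lemma~\ref{lem:lonely}, and compare the other pieces of the class with it by Lemma~\ref{lem:stable}. This bounds the sum by $2^w2^{2w}+n'2^{-\lambda}$. Summing over $x$ with Lemma~\ref{lem:typical} proves the second claim.
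\end{proof}

\subsection{Bounding the variance}

Give each pair $(x,f)$ with $f\ni x$ the \emph{mass} $1/m(x)$, so that the total mass is $|U|$. Let $\mu(x_S):=2^{-\ell}\,|\{x'\in U:x'_S=x_S\}|$. A pair $(x,f)$ is \emph{good} if, for every $a\ge1$ and every union $S$ of $a$ pairwise incomparable nodes,
\begin{equation}\label{eq:good}
\mu(x_S)\le2^{aW}f(x_S).
\end{equation}

\begin{lemma}\label{lem:spread}
Over the random tree, the expected mass of the pairs that are not good is at most $\delta2^\ell$.
\end{lemma}

\begin{proof}
Fix $a$ pairwise incomparable nodes of the complete tree. Their union $S$ contains each coordinate independently with some probability $t$. Put $\eta:=2^{-3ah}$. Call $x$ \emph{heavy} if, for some $f\ni x$, the set $S$ violates \eqref{eq:good} with probability at least $\eta$. We show that at most $\eta2^\ell$ points are heavy. Then the expected mass of the pairs violated by $S$ is at most $2\eta2^\ell$. Summing over the at most $2^{a(h+1)}$ choices of nodes, and over $a$, proves the lemma.

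Let $\gamma:=(b/\lambda)^{1/3}$, $k:=\lceil h/\gamma^2\rceil$ and $e_0:=\ln(1/\eta)/\gamma^2$. Draw independent copies $S_1,\dots,S_k$ of $S$. Let $E$ be the set of coordinates whose number of occurrences differs from $kt$ by more than $2\gamma k$. We say that the tuple \emph{catches} $x$ if $|E|\le e_0$ and there is an $f\ni x$ for which all $S_j$ violate \eqref{eq:good}.

\emph{A heavy point is caught with probability at least $\eta^k/2$.} Fix a piece $f$ that makes $x$ heavy. All $S_j$ violate \eqref{eq:good} with probability at least $\eta^k$. Conditioned on this, they are independent, and their common distribution has relative entropy at most $\ln(1/\eta)$ nats from the product distribution of $S$. By superadditivity and Pinsker's inequality, its marginals $t_i$ satisfy $\sum_i(t_i-t)^2\le\ln(1/\eta)$. So $|t_i-t|\le\gamma$ for all but $e_0$ coordinates. By Hoeffding's inequality, with probability at least $1/2$ each coordinate $i$ occurs $kt_i\pm\gamma k$ times, and then $|E|\le e_0$.

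\emph{A tuple catches few points.} Let $D:=\lfloor kt+2\gamma k\rfloor\le3k$. Each coordinate outside $E$ occurs between $D-4\gamma k$ and $D$ times. So we obtain an exact $D$-fold cover of $[d]$ from the sets $S_j\setminus E$, at most $4\gamma k$ further sets, and $D$ copies of $E$. We apply Theorem~\ref{thm:finner} with the following functions, each of sum at most $1$:
\begin{itemize}
\item on $S_j\setminus E$, the function $\mu$;
\item on each further set, the function $2^{-\lambda}\sum_{f'}f'$, summed over all surviving pieces;
\item on each copy of $E$, the constant $\Delta^{-|E|}$.
\end{itemize}
Suppose that $x$ is caught with the piece $f$. By \eqref{eq:piece},
\[
\mu(x_{S_j\setminus E})\ge\mu(x_{S_j})\ge2^{aW-2be_0}f(x_{S_j\setminus E})\qquad\text{and}\qquad\Delta^{-|E|}\ge2^{-2be_0}f(x_E).
\]
So the product of all the functions at $x$ is at least $f(x)^D2^{kL}$, where $L:=aW-8be_0-4\gamma\lambda$. Each of $be_0$, $\gamma\lambda$ and $k\log(1/\eta)$ is $O(ah\lambda^{2/3}b^{1/3})$. Hence $L\ge0$ and $2^{-L/3}\le\eta^{k+1}/2$. Since $f(x)\ge2^{-\ell}$, Theorem~\ref{thm:finner} shows that the tuple catches at most $2^{\ell-L/3}\le2^\ell\eta^{k+1}/2$ points.

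Comparing the two bounds shows that at most $\eta2^\ell$ points are heavy.
\end{proof}

Let $Z_2\le Z_1$ be the part of $Z_1$ that comes from good pairs. Given the tree, its mean is their mass.

\begin{lemma}\label{lem:variance}
For every tree, the variance of $Z_2$ is at most $\delta^32^{2\ell}$.
\end{lemma}

\begin{proof}
For root atoms $\alpha=(x,\omega)$ and $\tilde\alpha$ that occur in $Z_2$, let $\mathcal S$ be the set of maximal nodes at which their sub-atoms coincide. The hash functions are independent across nodes and pairwise independent within a node. So both atoms are alive with probability $2^{-r(\alpha)-r(\tilde\alpha)}\prod_{v\in\mathcal S}2^{r(\alpha_v)}$, where $\alpha_v=(x_v,\omega_v)$ is the sub-atom at $v$. In particular, pairs with $\mathcal S=\emptyset$ do not contribute to the variance.

Fix $\mathcal S$ of size $a\ge1$ with union $S$. Fix a good pair $(x,f)$, and a second pair $(\tilde x,\tilde f)$ with a label $\tilde\omega$, such that $\tilde x_S=x_S$. We sum over the labels $\omega$ that agree with $\tilde\omega$ on $\mathcal S$. By \eqref{eq:score} and \eqref{eq:window}, either all terms vanish or
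\[
\sum_\omega\nu_f^\circ(\omega\mid x)\prod_{v\in\mathcal S}2^{r(\alpha_v)}\le2\prod_{v\in\mathcal S}\nu_f(\omega_v\mid x_v)2^{r(\alpha_v)}\le\frac{2\cdot2^{-2aW}}{f(x_S)}.
\]
The weights $\nu^\circ_{\tilde f}(\tilde\omega\mid\tilde x)/m(\tilde x)$, summed over all such $(\tilde x,\tilde f,\tilde\omega)$, add up to at most $2^\ell\mu(x_S)$. By \eqref{eq:good}, the contribution of $\mathcal S$ to the variance is therefore at most $2\cdot2^{-aW}2^{2\ell}$. The reduced tree has fewer than $2d$ nodes, so the total is at most $2((1+2^{-W})^{2d}-1)2^{2\ell}\le\delta^32^{2\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\delta\le2^{-C}\eps$. By Lemmas~\ref{lem:lists} and~\ref{lem:once}, with probability $0.98$ the sketch does not abort and recovers both vectors. By Lemmas~\ref{lem:once} and~\ref{lem:spread}, the nonnegative quantities $Z-Z_2$ and $\E[Z_1-Z_2\mid\text{tree}]$ have mean $O(\delta2^\ell)$. Apply Markov's inequality to both, and Chebyshev's inequality to $Z_2$. It follows that the output lies in $|U|\pm\eps2^\ell$ with probability $0.9$, provided that $|U|\le2^\ell$.

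For every $\ell$ we take the median of $O(\lambda)$ independent copies. We return the median for the largest $\ell$ at which it is at least $2^\ell/4$, or $0$ if there is none. With high probability, all medians with $2^\ell\ge|U|$ are accurate. If $U\ne\emptyset$, then $\ell=\lceil\log|U|\rceil$ qualifies. So the chosen $\ell$ satisfies $2^\ell/8\le|U|\le2^\ell$, and the relative error is at most $8\eps$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Streaming Algorithms for Balls and Boxes}\label{sec:geometry}

\subsection{Preparations}

For separable sets we use the usual exponential tilt.

\begin{lemma}\label{lem:separable}
Every nonempty set $X=\{x\in[\Delta]^d:\sum_ig_i(x_i)\le\theta\}$ is $128d^2\Delta$-dense. The distribution $p$ can be computed in time $\poly(d,\Delta)$.
\end{lemma}

\begin{proof}
We may normalize so that $\min g_i=0$ for all $i$ and $\theta=1$. For $\beta\ge0$, let $p_\beta(x):=2^{-\beta\sum_ig_i(x_i)}/N_\beta$, where $N_\beta\ge1$ is the normalizing constant. Put $\tau_\beta:=2^{-\beta}/N_\beta$. Then $p_\beta\ge\tau_\beta$ on $X$, and $p_\beta\le\tau_\beta$ outside $X$.

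We claim that $\tau_\beta\ge1/(64d^2\Delta|X|)$ for some $\beta$. If $p_0(X)\ge1/2$, take $\beta=0$. Otherwise choose $\beta$ with $p_\beta(X)=1/2$, which exists by continuity. Draw $x,x'$ independently from $p_\beta$. With probability at least $1/4-1/8$, we have $x\in X$ and $x'\notin X$, and every coordinate of $x'$ has marginal probability at least $1/(8d\Delta)$. Change $x$ into $x'$ one coordinate at a time. On this event, the last point $y$ before the first exit from $X$ has $p_\beta(y)\le8d\Delta\tau_\beta$. Each of the $d$ candidates for $y$ has distribution $p_\beta$. Hence $1/8\le d\cdot|X|\cdot8d\Delta\tau_\beta$, as claimed.

Since $\tau_\beta\le2^{-\beta}$ and $\tau_0=\Delta^{-d}$, the maximum of $\tau_\beta$ is attained at some $\beta\le d\log\Delta$. Rounding $\beta$ up to an integer loses at most a factor of $2$. So it suffices to try these integers.
\end{proof}

The next lemma, which is standard, lets us use a grid whose width does not depend on $n$.

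\begin{lemma}\label{lem:dilate}
Consider finitely many convex bodies, each symmetric in all axis-parallel hyperplanes through its center. Dilating each body about its center by $1+\gamma$ multiplies the volume of the union by at most $(1+\gamma)^d$.
\end{lemma}

\begin{proof}
Stretch along one axis at a time. On a line parallel to that axis, each interval is dilated about its midpoint. It therefore stays within the $(1+\gamma)$-dilation of its component of the union.
\end{proof}

Suppose that we replace each such body by the grid cells that meet it. By Lemma~\ref{lem:dilate}, the union volume changes by a factor $1+O(\eps)$ if the cell side is at most $\eps/d^2$ times the inradius of the body. For an $\ell_s$-ball, the same holds with its radius in place of the inradius.

\subsection{Reduction to product-dense sets}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Relative error $O(\eps)$ and success probability $0.9$ suffice, by rescaling and taking medians. We may also discard each object with probability at most $\eps/100$, by a rule that depends only on the object and on initial random choices. By Markov's inequality, this loses at most an $\eps$ fraction of the union with probability $0.99$. In each case we apply Theorem~\ref{thm:main} with polylogarithmic dimension and $\log\Gamma\le\log^{1-\Omega(1)}n$.

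(c) Use cells of side $\eps r/d^2$. The cells that meet a box or an ellipsoid form a separable subset of $[\Delta]^d$, where $\Delta=O(d^2R/(\eps r))$.

(a) First let $d\le\sqrt{\log n}$. Replace a ball of radius $\rho$ by the dyadic cubes of side $\Theta(\eps\rho/d^2)$ that meet it. There are $(d/\eps)^{O(d)}=2^{\widetilde O(\sqrt{\log n})}$ of them. When the cells of the finest grid are written in binary, each dyadic cube is a subcube of $\{0,1\}^{\polylog n}$, and so it is $1$-dense.

Now let $d>\sqrt{\log n}$, and put $M:=2(n/\eps)^{1/d}=2^{O(\sqrt{\log n})}$. For each of the $\polylog n$ relevant powers of two $\rho$, we keep one sketch for the balls with radius in $[\rho/M,\rho]$. We also count the balls with radius in $(\rho/2,\rho]$, and query the largest $\rho$ with a nonzero count. The balls omitted from that sketch have total volume at most $\eps\vol(U)$.

The sketch for $\rho$ uses cells of side $\eps\rho/(Md^2)$. Group them into cubes of $\Delta^d$ cells by a randomly shifted coarse grid, where $\Delta=\Theta(Md^3/\eps^2)$. The cells of a ball lie in one coarse cube except with probability $\eps/100$; otherwise we discard the ball. Describe a cell by its position in its coarse cube, followed by the binary index of that cube. In these $\polylog n$ coordinates, every remaining ball is separable.

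(b) Discretize as in (c), so that coordinates have $\polylog n$ bits, and let $J:=\lceil\sqrt d\rceil+1$. Independently for each axis, refine the grid by a uniformly random factor in $\{2^0,\dots,2^{J-1}\}$. Then apply a uniformly random cyclic shift modulo a sufficiently large power of $2^J$, and write the coordinate in base $2^J$. The digits are our new coordinates, so $\Delta=2^J$.

Consider a side of a box, of length $\Lambda$ after refinement. Write $\lfloor\log\Lambda\rfloor=kJ+\theta$, where $\theta$ is uniform in $\{0,\dots,J-1\}$. On this side, the digits below position $k$ have at most $2^{kJ}$ combinations, and digit $k$ takes at most $\Lambda2^{-kJ}+2$ values. For $t\ge1$, digit $k+t$ takes at most two values. It takes two only if the side crosses a multiple of $2^{(k+t)J}$. These events are nested and have probabilities at most $2^{\theta+1-tJ}$.

So, given $\theta$, the product of the digit projections has expected size at most $\Lambda(1+O(2^{-\theta}+2^{\theta-J}))$. The average over $\theta$ is $\Lambda(1+O(1/J))$. By independence of the axes and Markov's inequality, except with probability $\eps/100$ the box fills a $1/B$ fraction of the product of all its digit projections, for some $B=2^{O(\sqrt d)}/\eps$. We discard the other boxes. Then $\log\Gamma=O(\sqrt d+\log\log n)$.
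\end{proof}

\section{Lower Bound for Convex Bodies}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The notation is independent of the previous sections.

\subsection{The bodies}

Let $\beta:=2^{-32}$ and $m:=\lfloor\beta d/4\rfloor$. For $\sigma,\tau\in\{\pm1\}^d$, say that $\tau$ is \emph{far} from $\sigma$ if $\langle\tau,\sigma\rangle\le d/3$. Define
\begin{align*}
K&:=\{x\in[-1,1]^d:\|x\|_1\le d/8-\beta d\},\\
O_\sigma&:=\{x:\ 0\le\sigma_ix_i\le1\text{ for all }i,\ \|x\|_1\le d/8\},\\
Y_\sigma&:=\{x\in O_\sigma:\langle\tau,x\rangle\le d/8-\beta d\text{ for all $\tau$ far from }\sigma\},\qquad X_\sigma:=\conv(K\cup Y_\sigma).
\end{align*}
The stream will consist of the polytopes $X_\sigma$ and $Y_\sigma$. Both contain the cube $\{x:\frac1{16}\le\sigma_ix_i\le\frac18\}$, and all $X_\sigma$ have the same volume.

Let $\Phi(r):=\vol\{u\in[0,1]^d:\sum_iu_i\le r\}$ and $\Phi_0:=\Phi(d/8)\ge8^{-d}$. For $0\le t<r$,
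\begin{equation}\label{eq:phi}
\Phi(r-t)\ge(1-t/r)^d\,\Phi(r),\qquad\text{and}\qquad\Phi(r-t)\le e^{-t}\Phi(r)\quad\text{if }r\le d/8.
\end{equation}
The first bound follows by scaling. For the second, $\ln\Phi$ is concave by the Brunn--Minkowski inequality. Also $\Phi(d)=1$ and $\Phi(r)\le r^d/d!\le e^{-d}$. So $\ln\Phi$ has slope at least $1$ to the left of $r$.

\begin{lemma}\label{lem:bodies}
For large $d$, the following hold.
\begin{enumerate}[(i)]
\item If the sign vector of $x$ is far from $\sigma$, then $x\in X_\sigma$ if and only if $x\in K$. (Zeros have sign $+1$.)
\item $\vol(X_\sigma\setminus K)\le e^{-d/20}\vol(K)$.
\item The union of the $X_\sigma$ over all $\sigma$ with $m$ prescribed entries has volume $O(2^{d-m}\Phi_0)$.
\item The set $Y_\sigma\setminus\bigcup_{\tau\ne\sigma}X_\tau$ has volume $\Omega(\Phi_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau$ be the sign vector of $x$. The inequality $\langle\tau,\cdot\rangle\le d/8-\beta d$ holds on $K$ and on $Y_\sigma$, hence on $X_\sigma$. Moreover $\langle\tau,x\rangle=\|x\|_1$.

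(ii) At most $2^de^{-d/18}$ sign vectors are not far from $\sigma$. So (i) gives $\vol(X_\sigma\setminus K)\le2^de^{-d/18}\Phi_0$. By \eqref{eq:phi}, $\vol(K)\ge2^d(1-8\beta)^d\Phi_0$.

(iii) Write $x\in X_\sigma$ as $sx'+(1-s)x''$ with $x'\in K$, $x''\in Y_\sigma$ and $s\in[0,1]$. Then $\|x\|_1\le d/8-s\beta d$ and $\sigma_ix_i\ge-s$. Hence
\begin{equation}\label{eq:spill}
\sigma_ix_i\ge-\frac{d/8-\|x\|_1}{\beta d}\qquad\text{for all }x\in X_\sigma\text{ and all }i.
\end{equation}
For $j\ge1$, consider the layer of the union where $j-1\le d/8-\|x\|_1\le j$, and let $s:=j/(\beta d)$. On each prescribed coordinate, $\sigma_ix_i$ lies in $[-s,1]$. Map this interval affinely onto $[0,1]$, fixing $1$. This divides the volume by $(1+s)^m\le e^{j/4}$ and increases $\|x\|_1$ by at most $ms\le j/4$. So the layer has volume at most $e^{j/4}2^{d-m}\Phi(d/8+1-3j/4)$. By \eqref{eq:phi} this is $O(e^{-j/2}2^{d-m}\Phi_0)$. Now sum over $j$.

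(iv) Let $s:=1/(\beta d)$ and $P:=\{x\in O_\sigma:\|x\|_1\ge d/8-1,\ \min_i|x_i|>s\}$. By \eqref{eq:spill}, $P$ is disjoint from $X_\tau$ for $\tau\ne\sigma$. Substitute $|x_i|=s+(1-s)u_i$, and put $r:=(d/8-1/\beta)/(1-s)$, which lies in $[d/8-1/\beta,d/8]$. By \eqref{eq:phi},
\[
\vol(P)\ge(1-s)^d\big(\Phi(r)-\Phi(r-1)\big)=\Omega(\Phi_0).
\]
It remains to remove $O_\sigma\setminus Y_\sigma$. A far vector differs from $\sigma$ in at least $d/3$ entries. So each $x\in O_\sigma\setminus Y_\sigma$ has at least $d/3$ coordinates of total magnitude below $\beta d/2$. At least $d/6$ of them have magnitude below $3\beta$. Hence $\vol(O_\sigma\setminus Y_\sigma)\le2^d(3\beta)^{d/6}\le2^{-d}\Phi_0$.
\end{proof}

\subsection{The streams}

Call the $N:=2^{d-1}$ vectors $v\in\{\pm1\}^{d-1}$ \emph{sites}, and let $q:=2^{-m}$. We choose independently:
\begin{itemize}
\item a uniform $m$-subset $I\subseteq[d-1]$ and uniform signs $y\in\{\pm1\}^I$, which define $Q:=\{v:v_I=y\}$;
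\item a \emph{background} set $G$, which contains each site independently with probability $q$;
\item a uniform sign $z_v$ for each site, and a uniform order $v_1,\dots,v_N$ of the sites.
\end{itemize}
Put $z'_v:=1$ for $v\in G$, and $z'_v:=z_v$ for $v\notin Q\cup G$. For $v\in Q\setminus G$, let $z'_v:=z_v$ in \emph{case 1}, and let $z'_v$ be a fresh uniform sign in \emph{case 0}. The stream has three phases:
\begin{enumerate}
\item insert $Y_{(v,z_v)}$ for all sites $v$;
\item insert $X_{(v,z'_v)}$ for $v=v_1,\dots,v_N$;
\item delete $Y_{(v,z_v)}$ for all $v\notin Q\cup G$, and delete $X_{(v,z'_v)}$ for all $v\notin Q$.
\end{enumerate}
Phases 1 and 3 use a fixed order. In case 1, the first two phases are independent of $Q$.

\begin{lemma}\label{lem:indist}
If $ST\le e^{m/512}$, then the outputs of the algorithm in the two cases have total variation distance $o(1)$.
\end{lemma}

\begin{proof}
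Let $\xi$ be all randomness of the algorithm and the oracles. Let $M$ be the memory after phase 1, which is a function of $(z,\xi)$. We implement a sampling query to $X_\sigma$ by a coin with heads probability $\vol(X_\sigma\setminus K)/\vol(X_\sigma)$. On tails the answer is a uniform point of $K$ that is determined by $\xi$. On heads it is a uniform point of $X_\sigma\setminus K$.

\paragraph{Dry runs.} Let $T':=\lceil e^{m/256}\rceil$. The \emph{dry run} at step $t$ of phase 2 executes the update from the current memory for at most $T'$ queries. It answers volume queries with the common volume of the $X_\sigma$, and the other queries as for $K$. Its \emph{probes} are the sign vectors of its membership queries. Step $t$ is \emph{hot} if the dry run does not finish, or one of its coins shows heads, or some probe $\tau$ has $\sum_{i\in I}\tau_iy_i\ge m/8$. The site $v_t$ is \emph{exposed} if step $t$ is hot, or some probe $\tau$ has $\sum_{i<d}\tau_i(v_t)_i>d/3-1$. By Lemma~\ref{lem:bodies}(i), if $v_t$ is not exposed then the real update equals the dry run.

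In case 1, every step satisfies
\begin{equation}\label{eq:hot}
\Pr(t\text{ is hot})=O(Te^{-m/256}).
\end{equation}
Indeed, the probes are independent of $Q$, so the last condition has probability at most $T'e^{-m/128}$ by Hoeffding's inequality. The coins contribute at most $T'e^{-d/20}$. For the first condition, imagine inserting $X_\sigma$ for an independent uniform $\sigma$. This update makes more than $T'$ queries with probability at most $T/T'$. It departs from the dry run within $T'$ queries with probability at most $2T'e^{-d/20}$.

\paragraph{Views.} The \emph{view} $\mathcal V_t$ consists of $\xi$, $Q$, $G$, $M$, the signs $z_v$ for $v\notin Q\cup G$, the sites $v_1,\dots,v_{t-1}$, and the signs $z'_v$ of the exposed sites among them. It determines the memory before step $t$, and whether that step is hot. The view $\mathcal V_{N+1}$ determines the output. The view $\mathcal V_1$ has the same distribution in both cases. Given $\mathcal V_t$, the site $v_t$ is uniform among the remaining sites and independent of all signs.

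From now on, all probabilities refer to case 1. For $v\in Q\setminus G$, let $k_t(v)$ be one minus the entropy of $z_v$ conditioned on the realized view $\mathcal V_t$. In case 0, a newly exposed sign in $Q\setminus G$ is uniform. By the chain rule, the relative entropy of the final view in case 1 from that in case 0 is
\begin{equation}\label{eq:kl}
\sum_t\E\big[\mathbf 1(v_t\in Q\setminus G\text{ and $v_t$ is exposed})\,k_t(v_t)\big].
\end{equation}
By Pinsker's inequality, it suffices to show that this is $o(1)$.

\paragraph{Hot steps.} Given $\mathcal V_t$, the unrevealed entries of $z$ are uniform among the completions that produce the memory $M$. Let $\pi_t$ be the fraction of completions that do so. By subadditivity of entropy, the sum of $k_t(v)$ over the remaining sites of $Q\setminus G$ is at most $\log(1/\pi_t)$.

Fix $\xi$, $Q$, $G$, the order, and one of the $2^S$ values of $M$. Then the revealed entries of $z$ are chosen by a decision tree. Summing over its leaves and over the values of $M$ gives $\Pr(\pi_t<2^{-S-a})\le2^{-a}$ for all $a\ge0$. So by \eqref{eq:hot}, the hot steps contribute to \eqref{eq:kl} at most
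\[
\sum_t\frac{(S+d)\,\Pr(t\text{ is hot})+O(2^{-d})}{N-t+1}=O\big(d(S+d)Te^{-m/256}+d2^{-d}\big)=o(1).
\]

\paragraph{The other steps.} For any site $v$, let $\iota(v)$ be one minus the entropy of $z_v$ conditioned on the realized values of $\xi$, $M$, $G$ and $(z_u)_{u\notin G\cup\{v\}}$. It depends neither on $Q$ nor on whether $v\in G$. Since the signs are independent,
\begin{equation}\label{eq:budget}
q\,\E\sum_v\iota(v)=\E\sum_{v\in G}\iota(v)\le \mathrm{I}\big(z_G;M\mid\xi,G,(z_u)_{u\notin G}\big)\le S,
\end{equation}
where $\mathrm I$ denotes mutual information.

Adding $Q$ and the order to the conditioning does not change $\iota(v)$. On the event $v_t=v\in Q\setminus G$, this enlarged conditioning determines $\mathcal V_t$. By concavity of entropy, we may therefore replace $k_t(v_t)$ by $\iota(v_t)$ in the terms of \eqref{eq:kl} that come from steps that are not hot.

Now fix everything except $Q$. This fixes all probes and all $\iota(v)$. Suppose that $v=v_t$ lies in $Q$ and is exposed at a step that is not hot. Since $y=v_I$, some probe $\tau$ satisfies
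\[
\sum_{i<d}\tau_iv_i>d/3-1\qquad\text{and}\qquad\sum_{i\in I}\tau_iv_i<m/8 .
\]
The event $v\in Q$ has probability $q$ and is independent of $I$. For a probe that satisfies the first inequality, the second sum has mean at least $m/4$. By Hoeffding's inequality for sampling without replacement, the second inequality then has probability at most $e^{-m/128}$. With \eqref{eq:budget}, these steps contribute at most
\[
T'e^{-m/128}\,q\,\E\sum_v\iota(v)=O(Se^{-m/256})=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $V_0,V_1$ be the final union volumes in the two cases, divided by $qN\Phi_0$. We couple the cases by drawing case 0 and then overwriting $z_v$ by $z'_v$ on $Q\setminus G$. In case 1, each $Y_{(v,z_v)}$ with $v\in Q\setminus G$ lies inside the surviving body $X_{(v,z'_v)}$. All other surviving bodies are the same in both cases. So $V_0\ge V_1$ always.

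With probability $1-o(1)$ we have $|G|\le2qN$, and in case 0 at least $qN/4$ sites of $Q\setminus G$ have $z_v\ne z'_v$. Then Lemma~\ref{lem:bodies}(iii) gives $V_1\le C_2$, and Lemma~\ref{lem:bodies}(iv) gives $V_0\ge V_1+c_2$, for absolute constants $C_2,c_2>0$. With $g(t):=\min\{t,C_2+c_2\}$, it follows that $\E g(V_0)-\E g(V_1)\ge c_2/2$.

Let $\eps_0:=c_2/(10(C_2+c_2))$. We may assume that the output is nonnegative. Taking the median of $O(1)$ copies reduces the failure probability to $\eps_0$, and multiplies $ST$ by a constant. In each case, the means of $g(\text{output})$ and $g(V)$ then differ by at most $2\eps_0(C_2+c_2)=c_2/5$, where the output is normalized like $V$. So the means of $g(\text{output})$ in the two cases differ by at least $c_2/10$. Since $g$ is bounded, Lemma~\ref{lem:indist} gives $ST=\Omega(e^{m/512})=2^{\Omega(d)}$.
\end{proof}

\begin{thebibliography}{99}\small
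\bibitem{Ahle} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, and A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA 2020.
\bibitem{Banerjee} E.~Banerjee, A.~K. Bal, D.~Basu, S.~Chakraborty, D.~Chanda, and U.~Sarkar. Estimating the volume of a union of convex bodies. arXiv:2611.06364, 2026.
\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
\bibitem{BBCW} S.~Bhore, K.~Bringmann, T.~M. Chan, and Y.~Wang. Dynamic and streaming algorithms for union volume estimation. arXiv:2602.16306, 2026.
\bibitem{DRV} C.~Dwork, G.~N. Rothblum, and S.~Vadhan. Boosting and differential privacy. FOCS 2010.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20(4), 1992.
\bibitem{JST} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
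\bibitem{KLM} R.~M. Karp, M.~Luby, and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} 10(3), 1989.
\bibitem{KORW} G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson. Spherical cubes and rounding in high dimensions. FOCS 2008.
\bibitem{MVC} K.~S. Meel, N.~V. Vinodchandran, and S.~Chakraborty. Estimating the size of union of sets in streaming models. PODS 2021. Revised version: arXiv:2607.26997.
\bibitem{PVBM} A.~Pavan, N.~V. Vinodchandran, A.~Bhattacharyya, and K.~S. Meel. Model counting meets $F_0$ estimation. PODS 2021.
\bibitem{Raz} R.~Raz. A counterexample to strong parallel repetition. FOCS 2008.
\bibitem{SW} W.~Swartworth and D.~P. Woodruff. Fast sampling based sketches for tensors. arXiv:2406.06735, 2024.
\bibitem{Talagrand} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 1995.
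\bibitem{TW} S.~Tirthapura and D.~P. Woodruff. Rectangle-efficient aggregation in spatial data streams. PODS 2012.
\bibitem{Wagner} D.~Wagner. A generalized birthday problem. CRYPTO 2002.
\end{thebibliography}

\end{document}
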